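\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
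\DeclareMathOperator{\oH}{H}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Notation}[Teo]{Notation}
\newtheorem{Remark}[Teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Semistable reduction for twisted maps]{Semistable reduction for twisted maps to algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove semistable reduction for twisted maps to an algebraic stack with a proper good moduli space, in any characteristic, over arbitrary valuation rings and over bases of any dimension. We bound the chains of rational curves that have to be inserted, and we show that the bounds are attained. Over a discrete valuation ring one rational curve per node is enough.
\end{abstract}
\maketitle

\section{Introduction}
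Suppose that a family of curves is given over a dense open subset of a variety $B$. Can it be completed to a family of nodal curves over $B$? It can, once $B$ is replaced by an alteration. The same is true for curves with a map to a projective variety and, if the nodes may become stacky, for curves with a map to a tame stack with projective coarse space \cite{AV, AOV}. In each case there is a proper moduli stack, which turns a statement about discrete valuation rings into a statement about every base.

The problem changes when the target $\cM$ has stabilizers of positive dimension. Already for $\cB\Gm$ one has to insert rational curves at the nodes \cite{Cap}, and for principal bundles one is led to chains of stacky rational curves \cite{MT, Sol}. Di Lorenzo and Inchiostro introduced \emph{twisted maps} to treat general targets. Their main result \cite[Theorem 5.1]{DLI} concerns a quotient stack $[X/G]$ over a field of characteristic zero, with a projective good moduli space. It says that a twisted map over the generic point of a DVR extends after a ramified base change. If $G=\GL_n$ and the generic fiber has no destabilizing $\bP^1$, the chains of destabilizing $\bP^1$s in the limit have length at most $n$.

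Twisted maps are neither bounded nor separated, so this theorem has no formal consequence over bases of higher dimension. In this paper we prove it over such bases. We also remove the assumptions on the quotient presentation, on projectivity and on the characteristic, and we find the optimal length of the chains.

Let $S$ be a separated scheme of finite type over a field or over an excellent Dedekind domain. Let $\cM$ be an algebraic stack of finite type over $S$, with affine diagonal and with a good moduli space $M$ which is proper over $S$. We denote by $r$ the largest dimension of a torus in the stabilizer of a geometric point of $\cM$.

\begin{Teo}\label{thmA}
Let $V$ be a valuation ring over $S$, with fraction field $K\neq V$ and value group $\Gamma$, and set $\rho=\dim_\bQ\Gamma\otimes\bQ$. Let $\phi:\cC_K\to\cM$ be a pointed twisted map over $K$ whose chains of destabilizing $\bP^1$s have length at most $\ell\ge0$.

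Then, after replacing $V$ with a valuation ring dominating it in a finite extension of $K$, the map $\phi$ extends to a twisted map over $V$ whose chains of destabilizing $\bP^1$s have length at most
\[\ell+\min(r,\rho).\]
If $\cC_K$ is smooth and $\ell=0$, the bound improves to $\min(r,\rho-1)$.
\end{Teo}

For a DVR we have $\rho=1$. Thus the bound $n$ of \cite{DLI} can be replaced by $1$, whatever the target is.

\begin{Teo}\label{thmB}
Let $B$ be an integral separated scheme of finite type over $S$, with function field $K$. Let $\phi:\cC_K\to\cM$ be a pointed twisted map over $K$ whose chains of destabilizing $\bP^1$s have length at most $\ell\ge 0$.

Then there is an alteration $B'\to B$ such that $\phi$ extends to a twisted map over all of $B'$, whose chains of destabilizing $\bP^1$s over each $b\in B'$ have length at most
\[\ell+\dim\cO_{B',b}.\]
If $\cC_K$ is smooth and $\ell=0$, the bound improves to $\dim\cO_{B',b}-1$ at the non-generic points. If $\phi$ is the generic fiber of a twisted map without destabilizing $\bP^1$s over an open subset $U\subseteq B$, the extension can moreover be chosen to agree with that map over $U$.
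\end{Teo}

\begin{Remark}
For $\ell=0$, both bounds of Theorem \ref{thmA} and the bound $\dim B$ of Theorem \ref{thmB} are attained by $\cB\Gm^r$ (Section \ref{sec examples}). In particular a smooth curve can be forced to acquire destabilizing components, which never happens over a DVR. One cannot replace ``good'' with ``adequate'': the theorems fail for $\cB(\bZ/p)$ in characteristic $p$, by the example in \cite[\S1.3]{AOV}.
\end{Remark}

Several recent papers are related to ours. Bejleri, Inchiostro and Satriano \cite{BIS} prove a root stack valuative criterion for arbitrary good moduli spaces, which generalizes the codimension one step of \cite{DLI}. For quotient stacks with a properly stable point, \cite{DLI2} constructs proper spaces of quasimaps to an enlargement of the target. In \cite{HLHIS} the source curves are given additional structure, with a view to moduli of $\mathrm{SL}_N$-bundles. Here we keep both the target and the definition of \cite{DLI} unchanged.

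The heart of the proof is a normal form near a node $xy=\varpi$. The map to $\cM$ is governed by a point $q$ of a torus, and each factorization of $q$ into values of suitable cocharacters produces a chain on which the map extends. Over a valuation ring we take a shortest factorization. Over a general base the factorizations have to glue, and no inserted component may carry a trivial map; we achieve both with a generic barycentric subdivision of the boundary.

\subsection*{What is left open}
We do not know whether the chains in Theorem \ref{thmB} can also be bounded by $\ell+r$. We make no claim of optimality for $\ell>0$. As in \cite{DLI}, the limits are not unique.

\subsection*{Organization of the paper}
Section \ref{sec def} contains the definitions and two basic lemmas. In Section \ref{sec smooth} we extend maps over the smooth locus of a family of curves. Section \ref{sec nodes} deals with the nodes that are smoothed in the generic fiber, and Section \ref{sec persistent} with those that persist. The main theorems are proved in Section \ref{sec proof}, and Section \ref{sec examples} shows that they are sharp.

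\subsection*{Conventions}
An alteration is a proper, surjective, generically finite morphism of integral schemes; we always normalize its source. We write $C^\sm$ for the smooth locus of a family of curves $C\to B$. Degrees of line bundles on twisted curves are rational numbers, a point with stabilizer $\bmu_a$ having degree $1/a$.

\section{Twisted maps and presentations}\label{sec def}
In this section we recall what twisted maps are and we describe them locally in terms of vector bundles. We then show that the components which the definition forbids are rigid.

\subsection{Twisted maps}
We use the twisted curves of \cite[Definition 2.1]{AOV}. These are proper tame stacks $\cC\to B$ whose coarse space $C$ is a pointed nodal curve. On the smooth locus $\cC$ is a root stack along the markings, and at a node it is \'etale locally
\[[\spec(\cO_B[u,v]/(uv-\theta))/\bmu_a],\]
with weights $(1,-1)$. In order to cover all the curves in \cite{AV, DLI}, we also allow $\theta=0$ with any action that is faithful on both $u$ and $v$. If we drop properness and connectedness we speak of an \emph{open} twisted curve.

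\begin{Def}[{\cite[\S2.1]{DLI}}]
A map $f:C\to M$ from a pointed nodal curve over an algebraically closed field is \emph{quasi stable} if the log canonical bundle has nonnegative degree on each component contracted by $f$, and the contracted components of degree zero are isomorphic to $\bP^1$. These are the \emph{destabilizing $\bP^1$s}. A \emph{chain} is a connected union of them, and its \emph{length} is its number of components.

A \emph{twisted map} over $B$ is a representable morphism $\phi:\cC\to\cM$ from a pointed twisted curve over $B$ such that, in every geometric fiber, the coarse map is quasi stable and no destabilizing component is trivial. Here a component $\cD$ is \emph{trivial} if $\phi|_\cD$ factors as $\cD\to\cB\bmu_d\to\cM$ for some $d$.
\end{Def}

\subsection{Presentations}
A \emph{presentation} over an affine scheme $W\to M$ is an isomorphism $\cM\times_MW\cong[\spec(A)/\GL_n]$, with $n\geq1$ and $A$ of finite type over $\cO(W)$. Presentations exist \'etale locally on $M$ \cite[Theorem 6.1]{AHR}.

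Given a presentation, a lift to $\cM$ of a morphism $\cX\to W$ consists of a rank $n$ vector bundle on $\cX$, always denoted by $E$, and an equivariant $W$-morphism from its frame bundle to $\spec(A)$. The lift is representable if and only if the stabilizers of $\cX$ act faithfully on the fibers of $E$. If $E=L_1\oplus\dots\oplus L_n$, the equivariant morphism is the same as a homomorphism of graded $\cO(W)$-algebras
\begin{equation}\label{eq graded}
A=\bigoplus_{w\in\bZ^n}A_w\longrightarrow\bigoplus_{w\in\bZ^n}\oH^0(\cX,L_1^{w_1}\otimes\dots\otimes L_n^{w_n}),
\end{equation}
where the grading comes from the diagonal torus. With each presentation we fix finitely many homogeneous generators of $A$. We let $\Xi\subset\bZ^n$ consist of their degrees and of the standard basis.

\begin{Lemma}\label{lem unique}
Let $\cC$ be an open twisted curve with noetherian coarse space $C$, and let $\phi:\cC\to\cM$ be representable. Then $\iota:\cC\to\cM\times_MC$ is affine. Assume that $\cC$ is normal, and that $\cC\to C$ is an isomorphism over an open subset $C_0$ whose complement has codimension at least two. Then $\cC=\spec_{\cM\times_MC}((\iota|_{C_0})_*\cO_{C_0})$, so $(\cC,\phi)$ is canonically determined by $C$ and $\phi|_{C_0}$.
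\end{Lemma}
\begin{proof}
We may assume that $C$ is affine and has a presentation. The base change of $\iota$ to $\spec(A)$ is the frame bundle of $E$. It is an algebraic space since $\phi$ is representable, and it is cohomologically affine since it is affine over $\cC$. So it is affine by Serre's criterion. Under the further assumptions, $\cO_\cC$ is the pushforward of $\cO_{C_0}$, which gives the formula.
\end{proof}

The deformation argument in the next lemma is the one at the end of \cite[\S6]{DLI}.

\begin{Lemma}\label{lem trivial}
Let $\cD$ be the root stack of a $\bP^1$-bundle over an integral scheme $B$ along two disjoint sections, with orders $a$ and $a'$. Let $\phi:\cD\to\cM$ be representable, and assume that $\cD\to M$ factors through $B$. If some geometric fiber is trivial, then $a=a'$ and the geometric generic fiber is trivial.
\end{Lemma}
\begin{proof}
We may assume that $B$ is the spectrum of a valuation ring $V$ with algebraically closed fraction field, and that the closed fiber is trivial. As $V$ is strictly henselian, there is a presentation over $V$.

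Let $\Sigma,\Sigma'$ be the two gerbes, $g=\gcd(a,a')$ and $T=\cO(\frac ag\Sigma-\frac{a'}g\Sigma')$. The line bundle $T$ has order $g$, and it generates the torsion subgroup of the Picard group $\bZ^2/(a,-a')$ of the closed fiber. On that fiber $E$ comes from some $\cB\bmu_d$, so it is a sum of powers of $T$. The stabilizers act faithfully on $E$, hence $a=g=a'$.

For $0<i<g$ the pushforward of $T^i$ to $\bP^1$ is $\cO(-1)$. Thus $\oH^1(T^i)=0$ for every $i$, and the decomposition of $E$ lifts over $V$. Then $\phi$ is given by a $\bmu_g$-equivariant map to $\spec(A)$ from the torsor $\cD'=\spec_\cD(\bigoplus_{i=0}^{g-1}T^i)$. This map factors through the spectrum of $\oH^0(\cD',\cO)=V$, so $\phi$ factors through $\cB\bmu_g$.
\end{proof}

\section{Extending maps I: the smooth locus}\label{sec smooth}
In this section we start from a map with smooth generic fiber, and we extend it away from the nodes of the Kontsevich limit. We first reach the generic points of all the fibers (Proposition \ref{prop dense}), and then the remaining smooth points (Proposition \ref{prop purity}).

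\begin{Notation}
From now on we are in one of two cases, and $K$ is the function field of $B$.
\begin{itemize}
\item[(V)] $B=\spec(V)$ for a valuation ring $V\neq K$ over $S$, with $K$ algebraically closed. We write $\val:K^\times\to\Gamma$ for the valuation, and $U=\spec(K)$.
\item[(N)] $B$ is normal, integral, separated and of finite type over $S$, and $U$ is a dense open subset.
\end{itemize}
The words ``after an alteration'' mean that in case (N) we pull everything back, including $U$, to an alteration of $B$. In case (V) they are to be ignored.
\end{Notation}

\begin{Lemma}\label{lem alter}
Assume that we are in case {\rm(N)}.
\begin{enumerate}
\item If $\cZ\to B$ is a proper stack with finite diagonal, a section over $U$ extends over $B$ after an alteration.
\item Let $B_0\subseteq B$ be open. For each valuation ring $V$ of $\overline K$ centered on $B_0$, choose a subring $R_V\subseteq V$ such that $\spec(V)\to B_0$ factors through a finite type morphism $\spec(R_V)\to B_0$. Then there is an alteration of $B$ in which the preimage of $B_0$ is covered by open subsets, each mapping dominantly over $B$ to some $\spec(R_V)$.
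\end{enumerate}
\end{Lemma}
\begin{proof}
(1) There is a finite surjection $Z\to\cZ$ from a scheme \cite[Theorem 2.7]{EHKV}. Lift the generic point of the section to $Z(K')$, with $K'/K$ finite, and normalize its closure in $K'$. This gives an alteration with a section. It agrees with the given one generically, hence over $U$, since the scheme of isomorphisms is finite and the base is normal.

(2) The Riemann--Zariski space is quasi-compact, so there are finitely many $R_V$ such that each of our valuation rings contains one of them. Compactify their spectra over $B$, and normalize the closure of the image of $\spec(\overline K)$ in the fiber product. Every point of the result is the center of a valuation of $\overline K$.
\end{proof}

By (2), data of finite presentation which exist over every valuation ring of $\overline K$ exist Zariski locally after an alteration. We will refer to this as \emph{compactness}.

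\begin{Def}
Let $C\to B$ be a proper pointed nodal curve with smooth, possibly disconnected, generic fiber. A \emph{partial lift} of $f:C\to M$ is a representable lift $\phi:\cC^\circ\to\cM$, defined on an open twisted curve whose coarse space is a quasi-compact open subset $C^\circ\subseteq C$. We require $C^\circ$ to contain the generic fiber and to be dense in every fiber.
\end{Def}

The use of \cite{ER} to reach a proper tame stack in the next proof is borrowed from \cite{DLI2, BIS}.

\begin{Prop}\label{prop dense}
Let $\phi:\cC_U\to\cM$ be a twisted map over $U$, with smooth generic fiber and stable coarse map. After an alteration the coarse map extends to a stable map $f:C\to M$ over $B$, and $\phi$ extends to a partial lift of $f$ with $C^\circ\supseteq C_U$.
\end{Prop}
\begin{proof}
In case (V), the map is defined over $R[1/t]$ for a subring $R\subseteq V$ of finite type over $S$. Moreover $\spec(V)$ lifts to every alteration of $\spec(R)$. So it is enough to treat case (N).

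\textbf{Step 1.} We compactify the coarse curve.

By Nagata's theorem \cite{CLO}, $C_U$ is a schematically dense open subspace of an algebraic space $\overline C$ proper over $B\times_SM$. By the flattening theorem \cite{RG}, after blowing up $B$ outside $U$ we may assume that $\overline C\to B$ is flat and that $B\smallsetminus U$ supports a Cartier divisor. A flat proper family of curves is projective \'etale locally on the base \cite[Tag 0E6F]{Stacks}, so this holds for $\overline C$.

\textbf{Step 2.} We compactify $\cC_U$ to a tame stack over $\cM$.

Let $\pi:\cX=\cM\times_M\overline C\to\overline C$ be the projection, which is a good moduli space. By Lemma \ref{lem unique}, and since $U\to B$ is affine, $\cC_U=\spec_\cX(\cA)$ for an algebra $\cA$ of finite type. Choose a coherent subsheaf $\cF\subseteq\cA$ which contains $1$ and generates $\cA$, and set
\[\cR=\bigoplus_{d\ge0}\cF^dt^d\subseteq\cA[t].\]
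By \cite[Proposition 3.4]{ER}, the open substack $\cP\subseteq\Proj_\cX(\cR)$ where some local section of $\pi_*\cR_+$ does not vanish has good moduli space $P=\Proj_{\overline C}(\pi_*\cR)$. The latter is projective over $\overline C$, as $\pi_*\cR$ is finitely generated \cite[Theorem 4.16]{Alp}.

The locus $t\neq0$ in $\cP$ is $\cC_U$. It is dense, tame, and the preimage of an open subset of $P$. In this situation \cite[Theorem 2.11]{ER} gives a representable morphism $\cY\to\cP$, an isomorphism over $\cC_U$, where $\cY$ is a tame stack whose coarse space $Y$ is obtained from $P$ by blow-ups.

\textbf{Step 3.} We take the limit in $\cY$.

The stack of twisted stable maps to $\cY$ over $B$ is proper and quasi-finite over the stack of stable maps to $Y$ \cite[Theorem 4.3]{AOV}. \'Etale locally on $B$ the space $Y$ is projective, and then stable maps to $Y$ of bounded degree form a proper stack with finite diagonal \cite{AO}. The inclusion $\cC_U\to\cY$ is a twisted stable map over $U$, and the closure of its image in the moduli stack is therefore proper over $B$ with finite diagonal.

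By Lemma \ref{lem alter}, after an alteration the inclusion extends to $\cC'\to\cY$ over $B$. The composition $\cC'\to\cM$ is representable. Let $C'\to C\to M$ be the stabilization of its coarse map. The open subset $C^\circ$ over which $C'\to C$ is an isomorphism contains $C_U$ and is dense in every fiber.
\end{proof}

The next lemma is known, see \cite{GL}. We include the short proof.

\begin{Lemma}\label{lem purity}
Let $W$ be a smooth affine curve over a valuation ring $V$. Let $j:W^\circ\to W$ be a quasi-compact open subset which contains the generic fiber and is dense in every fiber. Then $j_*\cO_{W^\circ}=\cO_W$, and $j_*$ takes vector bundles to vector bundles.
\end{Lemma}
\begin{proof}
Locally the complement of $W^\circ$ lies in $V(g,t)$, where $0\neq t\in V$ and $g$ is a nonzerodivisor on the fibers. As $\cO_W/g$ is flat over $V$, the sequence $g,t$ is regular. This proves the first claim.

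Given a vector bundle $E$, extend $E^\vee$ to a finitely presented module. Its dual $G$ extends $E$, and it is the kernel of a map $G_0\to G_1$ of finite free modules. A finitely generated $\cO(W)$-module which is flat over $V$ is finitely presented \cite[Tag 053E]{Stacks}. This applies to $G_0/G\subseteq G_1$, and then to $G$. Since $G_0/G$ is flat, $G\to G_0$ is injective on each fiber. So $G$ is locally free on each fiber, hence locally free, and $G=j_*E$.
\end{proof}

\begin{Prop}\label{prop purity}
After an alteration, every partial lift extends over $C^\circ\cup C^\sm$.
\end{Prop}
\begin{proof}
Take the root stack of $C^\sm$ along the markings, with the orders that they have in the generic fiber. It has a finite \'etale cover by stacks $[W/\bmu_a]$, where $W$ is a smooth affine curve over $B$ and there is a presentation over the coarse space. By Lemma \ref{lem purity} and compactness, after an alteration $E$ extends to a vector bundle on each $W$, locally on $B$.

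Functions extend uniquely from the preimage of $C^\circ$ in any flat $W$-scheme: in case (V) by Lemma \ref{lem purity}, and in case (N) because $W$ is normal and the complement has codimension at least two. Hence the map from the frame bundle to $\spec(A)$ extends. So do the descent data, as $\cM$ has affine diagonal. Finally the weights of $E$ along a marking are locally constant, so the extension is representable.
\end{proof}

\section{Extending maps II: nodes that are smoothed}\label{sec nodes}
Throughout this section $\phi$ is a partial lift with $C^\circ\supseteq C^\sm$, and $Z\subset C$ is the singular locus of $C\to B$. We first put $\phi$ in a normal form around $Z$. We then construct local extensions, and we choose them so that they glue.

\subsection{A normal form}
Let $\varpi\in R$ and $\alpha\in R[1/\varpi]^\times$. The smooth locus of $xy=\varpi$ is $D(x)\cup D(y)$. We write $L(\alpha)$ for the line bundle on it with frames $\epsilon$ on $D(x)$ and $\epsilon'$ on $D(y)$, glued by $\epsilon=\alpha\epsilon'$.

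The following lemma is close to Faltings' description of torsion free sheaves at a node \cite{Fal}. Its proof adapts a standard argument on syzygies over hypersurfaces, as in \cite{Kno}.

\begin{Lemma}\label{lem split}
Let $V$ be a henselian valuation ring, and $\varpi\neq0$ an element of its maximal ideal. Let $O$ be the henselization of $V[x,y]/(xy-\varpi)$ at the node of the closed fiber. Then every vector bundle $E$ on $D(x)\cup D(y)\subset\spec(O)$ is a direct sum of line bundles $L(\alpha)$.
\end{Lemma}
\begin{proof}
Set $\xi=x+y$ and $\delta=x-y$, and let $O_0$ be the henselization of $V[\xi]$ at the origin of the closed fiber. Then $O=O_0[x]/(x^2-\xi x+\varpi)$, and $D(x)\cup D(y)$ is the preimage of the complement of $V(\xi,\varpi)$. By Lemma \ref{lem purity}, the ring of functions on $D(x)\cup D(y)$ is $O$, and $Q=\oH^0(E)$ is a finite free $O_0$-module.

As $\delta^2=\xi^2-4\varpi$, the module $Q/\delta^2Q$ is finite free over $V$. The module $F=Q/\delta Q$ is both a quotient and a submodule of it, so it is finite free over $V$ as well. On $F$ the elements $x$ and $y$ act by the same matrix $X$, and $X^2=\varpi$.

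We compare two presentations of $F$. Let $\Omega'$ be the kernel of $O\otimes_{O_0}Q\to Q\to F$. The map
\[Q\longrightarrow O\otimes_{O_0}Q,\qquad m\longmapsto x\otimes m-1\otimes ym\]
is $O$-linear, and its composition with the multiplication map is $\delta$. It splits $\Omega'\to\delta Q\cong Q$, so $Q$ is a direct summand of $\Omega'$. Let $\Omega$ be the kernel of $O\otimes_VF\to F$. By Schanuel's lemma, $Q$ is a direct summand of $\Omega\oplus O^{\oplus d}$ for some $d$.

The module $\Omega$ is the sum of the images of $x-X$ and $y-X$. These maps are injective, because $x^2-\varpi$ and $y^2-\varpi$ are nonzerodivisors. We have
\[y-X=-(1-X/x)X,\qquad x-X=-(y-X)X/y.\]
So $\Omega$ has the frame $1-X/x$ on $D(x)$ and the frame $y-X$ on $D(y)$, and these differ by the \emph{constant} matrix $-X$. By the Smith normal form over $V$, the restriction of $\Omega$ is a sum of line bundles $L(\alpha)$. Each of them has the local ring $O$ as endomorphism ring, and we conclude by the Krull--Schmidt theorem.
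\end{proof}

\begin{Def}
A \emph{split chart} over an affine open subset $\spec(R)\subseteq B$ consists of:
\begin{enumerate}
\item an affine scheme $W$ with \'etale $R$-morphisms to the complement of the markings in $C$ and to $\spec(R[x,y]/(xy-\varpi))$, which identify the singular locus of $W$ with an open subset of $Z$ and with $\spec(R/\varpi)$;
\item a presentation over $W$, and an isomorphism $E|_{W^\sm}\cong\bigoplus_{k=1}^nL(\alpha_k)$.
\end{enumerate}
We set $q=(\varpi,\alpha_1,\dots,\alpha_n)\in(K^\times)^{1+n}$. The chart is \emph{adapted} if for each $w\in\Xi$ there is an integer $\kappa_w$ such that $\alpha^w/\varpi^{\kappa_w}$ and $\varpi^{\kappa_w+1}/\alpha^w$ lie in $R$. We then fix such integers and consider the cone
\[\sigma=\{(e,c)\in\bQ\times\bQ^n:\ \kappa_we\le\langle w,c\rangle\le(\kappa_w+1)e\text{ for all }w\in\Xi\}.\]
\end{Def}

Since $\Xi$ contains a basis, every nonzero vector of $\sigma$ has $e>0$. The value of $q$ under a valuation which is nonnegative on $R$ satisfies the inequalities defining $\sigma$. Adapted charts pull back to adapted charts over the affine open subsets of an alteration.

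\begin{Lemma}\label{lem charts}
After an alteration, $Z$ is covered by finitely many adapted charts. One can also arrange that finitely many given split charts are adapted, Zariski locally on their bases.
\end{Lemma}
\begin{proof}
In case (V), the scheme $Z$ is a disjoint union of schemes $\spec(V/\varpi)$, one for each node of the closed fiber. Spreading out Lemma \ref{lem split} gives a split chart at each of them. Every split chart over $V$ is adapted, because $\Gamma$ is totally ordered and $|\val(\alpha^w)|$ is bounded by a multiple of $\val(\varpi)$. Case (N) follows by compactness.
\end{proof}

\subsection{The chain of a factorization}
A \emph{factorization} of an adapted chart is a sequence $(\theta_j,p_j)_{j=1}^m$, with $m\geq 1$, where $0\neq\theta_j\in R$ and $p_j=(e_j,c_j)\in\sigma$ is a primitive integral vector, such that
\[q=\theta_1^{p_1}\cdots\theta_m^{p_m}\]
up to units of $R$ in each coordinate. We write $\tau_j=\theta_j^{e_j}$. The stack $\cN$ in the next proof is a version with several parameters of the stack $\overline{\mathrm{ST}}_R$ of \cite{AHH}; similar toric chains appear in \cite{MT}.

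\begin{Prop}\label{prop chain}
Given a factorization, there is an open twisted curve $\cW$, proper over $W$ and isomorphic to it over $W^\sm$, with a representable extension $\cW\to\cM$ of $\phi|_{W^\sm}$ such that:
\begin{enumerate}
\item the coarse space of $\cW$ is the blow-up of the product of the ideals $(x,\tau_1\cdots\tau_j)$, for $1\le j<m$;
\item a singular point $z\in W$ is replaced by a chain whose nodes, including the two ends, are indexed in order by the $j$ with $\theta_j(z)=0$, and the node $j$ has stabilizer $\bmu_{e_j}$;
\item the $L(\alpha_k)$ extend to line bundles with direct sum $E$, whose degrees on the component between consecutive nodes $i<j$ form the vector $c_j/e_j-c_i/e_i$. In particular this component is not trivial if $p_i\neq p_j$.
\end{enumerate}
If the $p_j$ are linearly independent and the $\theta_j$ have a common zero, then $m-1\le r$.
\end{Prop}
\begin{proof}
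After rescaling $y$ and the frames by units, we have $q=\prod\theta_j^{p_j}$ exactly. Set $e=(e_1,\dots,e_m)$, and let $H\subset\Gm^m$ be the kernel of the character $e$. Let the $j$-th factor of $\Gm^m$ act with weights $(1,-1)$ on variables $(u_j,v_j)$. The stack
\[[\spec(R[u_1,v_1,\dots,u_m,v_m]/(u_jv_j-\theta_j)_j)/H]\]
maps to $xy=\varpi$ by $x=u^e$ and $y=v^e$, and this map is an isomorphism over $D(x)$ and over $D(y)$. Let $\cN$ be its pullback to $W$.

\textbf{Step 1.} We extend $\phi$ to $\cN$.

For $\gamma\in\bZ^m$, let $\cO(\gamma)$ be the line bundle whose sections are the functions of degree $\gamma$ modulo $e$. The frames $u^\gamma$ and $v^{-\gamma}$ identify its restriction to $W^\sm$ with $L(\theta^\gamma)$. We claim that if $\kappa e\le\gamma\le(\kappa+1)e$ coordinatewise, for an integer $\kappa$, then every section of $\cO(\gamma)$ over $W^\sm$ extends to $\cN$.

By flat base change we can check this on $xy=\varpi$. There a section is a finite sum of terms
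\[g_du^{\gamma+de}=(g_d\theta^{\gamma+de})\,v^{-\gamma-de},\qquad d\in\bZ,\]
with $g_d$ and $g_d\theta^{\gamma+de}$ in $R$. For each $d$ we have $\gamma+de\ge0$ or $\gamma+de\le0$, so one of the two expressions is a polynomial. This proves the claim. Extensions are unique, since $\cN$ is flat over $R$.

For $w\in\bZ^n$ put $\gamma(w)=(\langle w,c_j\rangle)_j$, so that $\cO(\gamma(w))$ extends $L(\alpha^w)$. As the $p_j$ lie in $\sigma$, the claim applies to $\gamma(w)$ for $w\in\Xi$. Hence \eqref{eq graded} sends the generators of $A$ into the subalgebra $\bigoplus_w\oH^0(\cN,\cO(\gamma(w)))$. This defines $\cN\to\cM$.

\textbf{Step 2.} We find the curve inside $\cN$.

Let $\cW_j\subseteq\cN$ be the locus where $v_1,\dots,v_{j-1},u_{j+1},\dots,u_m$ are invertible, and let $\cW=\bigcup\cW_j$. Setting these variables equal to $1$ identifies $\cW_j$ with the pullback to $W$ of $[\{u_jv_j=\theta_j\}/\bmu_{e_j}]$. Its coarse space is given by $x_jy_j=\tau_j$, where
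\[x_j=x/(\tau_1\cdots\tau_{j-1}),\qquad y_j=y/(\tau_{j+1}\cdots\tau_m).\]
For $i<j$, the overlap $\cW_i\cap\cW_j$ is the locus $y_i\tau_{i+1}\cdots\tau_{j-1}\neq0$ in $\cW_i$ and the locus $x_j\tau_{i+1}\cdots\tau_{j-1}\neq0$ in $\cW_j$. These are the standard charts and overlaps of the blow-up, which proves (1) and (2).

The group $\bmu_{e_j}$ acts on $E$ with weights $c_j$, hence faithfully, as $p_j$ is primitive. On the component between $i$ and $j$, the rational section $\prod_{k\le i}v_k^{-\gamma_k}\prod_{k>i}u_k^{\gamma_k}$ of $\cO(\gamma)$ has degree $\gamma_j/e_j-\gamma_i/e_i$. On a trivial component every summand of $E$ has degree zero, so (3) follows.

Finally, over a common zero of the $\theta_j$, the point $u=v=0$ of $\cN$ has stabilizer $H$, which is diagonalizable of dimension $m-1$. If the $p_j$ are independent, then $e$ and the $\gamma(w)$ span $\bQ^m$, so $H$ acts on $E$ with finite kernel. Thus $H$ maps with finite kernel to a stabilizer of $\cM$.
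\end{proof}

\subsection{Choosing the factorizations}
In case (V), let $\Lambda(q)\subseteq\bQ^{1+n}$ be the subspace cut out by the rational linear equations which $\val(q)$ satisfies. Its dimension is that of the span of the coordinates of $\val(q)$ in the $\bQ$-vector space $\Gamma$.

\begin{Teo}\label{thm fill}
Let $\phi$ be a partial lift with $C^\circ\supseteq C^\sm$, and with $C^\circ=C^\sm$ in case {\rm(V)}. After an alteration, $\phi$ extends representably to a proper twisted curve $\cC\to C$ which restricts to $\cC^\circ$ over $C^\circ$. Each node of a fiber $C_b$ is replaced by a possibly empty chain of non-trivial destabilizing $\bP^1$s, of length at most
\[\min(r,\rho-1)\ \text{ in case {\rm(V)}},\qquad\dim\cO_{B,b}-1\ \text{ in case {\rm(N)}}.\]

Moreover, let finitely many split charts be given; in case {\rm(V)}, assume that they are at distinct nodes of the closed fiber. Then we can arrange that in these charts, locally on $B$, the extension comes from a factorization such that:
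\begin{itemize}
\item in case {\rm(V)}, the $p_j$ form a basis of $\Lambda(q)$;
\item in case {\rm(N)}, each $p_j$ is a positive multiple of $\ord_P(q)$ for a prime divisor $P$.
\end{itemize}
\end{Teo}

\begin{proof}[Proof in case {\rm(V)}]
Take an adapted chart at each node of the closed fiber, using the given ones where available. Subdivide $\sigma\cap\Lambda(q)$ into rational simplicial cones. They also cover its $\Gamma$-valued points, since by Fourier--Motzkin elimination a system of homogeneous rational inequalities with a solution in $\Gamma$ has one in $\bQ$. So
\[\val(q)=\gamma_1p_1+\dots+\gamma_mp_m,\]
with $0<\gamma_j\in\Gamma$ and linearly independent primitive vectors $p_j\in\sigma\cap\Lambda(q)$. By the definition of $\Lambda(q)$ they form a basis of it, so $m\le\rho$.

Choose $\theta_j$ with $\val(\theta_j)=\gamma_j$ and apply Proposition \ref{prop chain}, which also gives $m-1\le r$. The map $W\to C$ is an isomorphism over a connected component of $Z$, and $\cW\to W$ is an isomorphism away from that component. Hence the local extensions glue to $\cC^\circ$ by \'etale descent.
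\end{proof}

\begin{proof}[Proof in case {\rm(N)}]
We apply Lemma \ref{lem charts}, and then de Jong's theorem \cite{dJ}, in the form of \cite[Theorem 1.2.5]{Tem}. So we may assume that $B$ is regular and that the image of $Z$ lies in a simple normal crossings divisor $\bigcup_{i\in I}D_i$. We may also assume that $Z$ is covered by finitely many adapted charts, which include localizations covering the given ones.

For $z\in Z$, let $I(z)$ be the set of $i$ such that $D_i$ contains the image of $z$ and $\ord_{D_i}(\varpi)>0$. It does not depend on the chart, because $Z_{\rm red}\cong\bigcup_{i\in I(z)}D_i$ near $z$. In a chart we put $q_i=\ord_{D_i}(q)\in\sigma$. If $t_i$ is a local equation of $D_i$, then near $z$
\begin{equation}\label{eq snc}
q=\prod_{i\in I(z)}t_i^{q_i}\quad\text{up to units}.
\end{equation}

\textbf{Step 1.} We characterize the nodes which need no chain.

Call $z$ \emph{good} if $\phi|_{C^\sm}$ extends representably to an open twisted curve whose coarse space is an \'etale neighbourhood of $z$. We claim that, in any of our charts, $z$ is good if and only if the $q_i$ with $i\in I(z)$ are proportional.

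If they are, \eqref{eq snc} gives a factorization with $m=1$, so $z$ is good. Conversely let $z$ be good. Then $E$ extends to a vector bundle on a normal twisted curve, across a subset of codimension at least two. Its summands $L(\alpha_k)$ therefore extend to line bundles, so a power of each $L(\alpha_k)$ is trivial on the smooth part of an \'etale neighbourhood of $z$.

Now turn \eqref{eq snc} into a factorization, by ordering the factors and making the vectors primitive. The resulting $\cW$ is normal. The complement of $W^\sm$ in $\cW$ has codimension at least two, because the $t_i$ have no common divisors. So the same powers are trivial on the chain over $z$, and Proposition \ref{prop chain}(3) shows that the $q_i$ are proportional.

\textbf{Step 2.} We subdivide the boundary.

Given positive integers $(\nu_i)_{i\in I}$, write $q_F=\sum_{i\in F}\nu_iq_i$. We choose them so that, in all our charts and for all $\emptyset\neq F\subsetneq F'\subseteq I(z)$,
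\begin{equation}\label{eq generic}
q_F\wedge q_{F'}=0\ \Longrightarrow\ \text{the $q_i$ with $i\in F'$ are proportional}.
\end{equation}
This is possible since there are finitely many conditions, and
\[q_F\wedge q_{F'}=\sum_{i\in F,\ j\in F'\smallsetminus F}\nu_i\nu_j\,q_i\wedge q_j\]
is a nonzero polynomial in $\nu$ unless those $q_i$ are all proportional.

Let $B_1\to B$ be the normalized blow-up of the product of the ideals $(t_i^{\nu_j},t_j^{\nu_i})$. It is the toroidal modification \cite[\S\S9--10]{Kat} given by a barycentric subdivision: its cones are spanned by vectors $\sum_{i\in F}\nu_i\mathbf e_i$, with $F$ running through a flag of subsets of $I$. Adjoining roots of finitely many local equations, we find a finite normal cover $B'\to B_1$ on which $D_i$ pulls back to $\nu_iD_i'$, with $D_i'$ Cartier. The description of the cones shows that:
\begin{itemize}
\item[(a)] at each $b'\in B'$ the germs of the $D_i'$ are totally ordered;
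\item[(b)] for each prime divisor $P\subset B'$, the nonzero numbers $\ord_P(D_i')$ are equal;
\item[(c)] the number of distinct nonzero germs at $b'$ is at most $\dim\cO_{B',b'}$.
\end{itemize}
Indeed, a boundary prime divisor lies over the divisor of a ray, which gives (b). The number in (c) is the dimension of the cone of $b'$, that is, the codimension of its stratum in $B_1$.

\textbf{Step 3.} We define the factorizations over $B'$.

For $z\in Z$, let $\bar z$ be the generic point of $\bigcap_{i\in I(z)}D_i$ in $\spec(\cO_{Z,z})$. The charts show that the two branches at each point of $Z$ are defined over its residue field. Choose a branch at each of the finitely many points $\bar z$. In a chart, set
\[h(z)=\begin{cases}0&\text{if $z$ is good,}\\ -|I(z)|&\text{if $z$ is not good and the branch chosen at $\bar z$ is $y=0$,}\\ |I(z)|&\text{otherwise.}\end{cases}\]
Let $Z'=Z\times_BB'$. For an irreducible component $P$ of $Z'$, let $h(P)$ be the value of $h$ at the image of its generic point. This number depends on the chart only through the order of the two branches, and it changes sign when they are swapped.

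Let $z'\in Z'$ lie over $z\in Z$ and $b'\in B'$, and take one of our charts at $z$. Let $G_1>\dots>G_s$ be the distinct germs at $b'$ among the $D_i'$ with $i\in I(z)$, and let $G_{s+1}=0$. Put $F_j=\{i\in I(z):D_i'\ge G_j\}$, and let $\eta_j$ be an equation of $G_j-G_{j+1}$. Then \eqref{eq snc} becomes
\[q=\eta_1^{q_{F_1}}\cdots\eta_s^{q_{F_s}}\quad\text{up to units},\]
and $s\le\dim\cO_{B',b'}$ by (c).

We shrink the base of the chart so that all the components of $\varpi=0$ pass through $b'$. By (b), such a component $P$ divides exactly one $\eta_j$, namely the one with $F_j=\{i\in I(z):\ord_P(D_i')>0\}$. The image $\zeta\in Z$ of its generic point has $I(\zeta)=F_j$, and $\bar\zeta$ is the generic point of $\bigcap_{i\in F_j}D_i$ in $\spec(\cO_{Z,z})$. Hence $h$ takes a single value $h_j$ on the components of $\eta_j=0$. The nonzero $h_j$ are distinct, because the $F_j$ have distinct cardinalities.

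By Step 1, the vectors $q_{F_j}$ with $h_j=0$ are proportional, and we merge the corresponding factors into one. By \eqref{eq generic} and Step 1, no other pair of the $q_{F_j}$ is proportional. We make the vectors primitive, and we order the factors by increasing $h$. The result is a factorization with at most $\dim\cO_{B',b'}$ terms, with distinct vectors, and in which no two $\theta_j$ have a common divisor. Each $p_j$ is a positive multiple of $\ord_P(q)$, for any $P$ dividing $\theta_j$. Proposition \ref{prop chain} gives a local extension $\cW$ with the required properties.

\textbf{Step 4.} We glue.

For $d\in\bZ$, let $\tau_{\le d}$ be an equation of the part of $\operatorname{div}(\varpi)$ supported on the components with $h(P)\le d$. The coarse space of $\cW$ is the blow-up of the ideals $(x,\tau_{\le d})$.

Compare two charts at a geometric point of $Z'$. If the branches are ordered in the same way, the two coordinates $x$ have the same divisor on a normal scheme, so they agree up to a unit. Then the ideals agree. Swapping the branches replaces our ideals by the ideals
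\[(y,\varpi/\tau_{\le d})=(y/\tau_{\le d})\cdot(x,\tau_{\le d}),\]
which have the same blow-ups. So the coarse spaces glue to a nodal curve $\widetilde C\to C_{B'}$.

As no two $\theta_j$ have a common divisor, the complement of $W^\sm$ in the normal stack $\cW$ has codimension at least two. By Lemma \ref{lem unique}, the stacks $\cW$ and their maps to $\cM$ glue over $\widetilde C$. Finally the points of $Z\cap C^\circ$ are good, so nothing is blown up over $C^\circ$. There the same lemma identifies our extension with the given one.
\end{proof}

\section{Extending maps III: nodes that persist}\label{sec persistent}
At a node of the generic fiber, the extensions on the two branches need not agree. In \cite[\S4]{DLI} this is corrected by one twisted blow-up for each factor of a maximal torus. We use a single blow-up, close enough to the node to correct all the factors at once. It creates nodes that are smoothed in the generic fiber, and Theorem \ref{thm fill} applies to those.

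\begin{Prop}\label{prop zoom}
Let $\phi$ be a partial lift with $C^\circ\supseteq C^\sm$, and let $\Sigma$ be a marking of order $a$, with coarse section $s$. Let $\psi:\Sigma\to\cM$ be representable, with an isomorphism $\psi\cong\phi|_\Sigma$ over $U$. After an alteration there is an effective Cartier divisor $\Delta\subset B\smallsetminus U$ such that the following holds for all $N\gg0$. Let $C_N\to C$ be the blow-up of $\cI_s+\cO(-aN\Delta)$.
\begin{enumerate}
\item There is a partial lift on $C_N$, defined on the preimage of $C^\circ$ minus the new nodes. It agrees with $\phi$ away from the exceptional locus, and it restricts to $\psi$ on the proper transform of $\Sigma$, compatibly with the given isomorphism.
\item The new nodes are covered by split charts with the following property. If Theorem \ref{thm fill} is applied with these charts, all the nodes lying over the new nodes have stabilizers of order at least $N$. In case {\rm(V)}, the chain over a new node has length at most $\min(r,\rho)-1$.
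\end{enumerate}
\end{Prop}
\begin{proof}
As $M$ is separated, $\psi$ and $\phi|_\Sigma$ induce the same map to $M$.

\textbf{Step 1.} We diagonalize the isomorphism and define $\Delta$.

Consider an affine \'etale neighbourhood $W$ of $s$ over $\spec(R)\subseteq B$, with a presentation and an \'etale coordinate $x$ whose zero locus is $s\cong\spec(R)$. Over $W$ the twisted curve is $[\spec(O)/\bmu_a]$, where $O=\cO(W)[u]/(u^a-x)$. The bundles of $\phi|_\Sigma$ and $\psi$ are two $\bZ/a$-graded lattices in one graded $K$-vector space.

In case (V) we apply the Smith normal form in each degree, and we lift the basis, shrinking $W$. We obtain a homogeneous frame $\epsilon_1,\dots,\epsilon_n$ of $E$ and elements $\alpha_k\in K^\times$ such that the $\alpha_k^{-1}\epsilon_k$ restrict to a frame for $\psi$. In case (N), by compactness, such data exist on finitely many neighbourhoods $W$ covering $s$, with $\alpha_k\in R$ or $\alpha_k^{-1}\in R$ for each $k$.

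The given isomorphism extends exactly where all the $\alpha_k$ are units. So the complement of this locus is a closed subset of $B\smallsetminus U$ which does not depend on the choices. In case (N) we blow it up, and we take $\Delta$ supported exactly on its preimage, with
\[-\Delta\le\operatorname{div}(\alpha_k)\le\Delta\]
for every $W$ and $k$. In case (V) we let $\Delta$ be defined by an element of valuation $\max_k|\val(\alpha_k)|$. If $\Delta$ is empty there is nothing more to prove.

\textbf{Step 2.} We prove (1).

Let $\cX$ be the smooth locus of $\cC^\circ$ with the other markings removed, and let $\cX_N=\spec_\cX(\cO_\cX[\cI_\Sigma(N\Delta)])$. If $t$ is a local equation of $\Delta$ and $\lambda=t^N$, then $\cX_N$ is given by the ring $O_N=O[u']$, where $u'=u/\lambda$. So $\cX_N$ is the $a$-th root stack, along the proper transform of $s$, of the chart $x=\lambda^ax'$ of $C_N$. Its marking is canonically $\Sigma$. Observe that
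\begin{equation}\label{eq union}
\bigcup_NO_N=O+uO[1/t]=\{g\in O[1/t]:\ g|_{u=0}\in R\}.
\end{equation}

Extend $E$ from $O[1/t]$ to $O_N$ with the frame $\alpha_k^{-1}\epsilon_k$. In this frame $\phi$ sends each generator of $A$ to a function whose restriction to $u=0$ is regular, because that restriction comes from $\psi$. By \eqref{eq union}, for $N\gg0$ we obtain a local extension of $\phi$ which restricts to $\psi$.

On an overlap two such extensions are isomorphic away from $\Delta$, and the isomorphism extends along $\Sigma$. The diagonal of $\cM$ is affine and of finite type. Hence, by \eqref{eq union} on the overlap, the isomorphism extends once we increase $N$. The cocycle condition holds by density. We obtain $\cX_N\to\cM$, which we glue to $\phi$ on $\cC^\circ\smallsetminus\Sigma$; the two overlap only away from $\Delta$.

\textbf{Step 3.} We prove (2).

The other chart of $C_N$ is $xy=\lambda^a$, with $y=1/x'$. Choose integers $b_k$ such that $u^{b_k}\epsilon_k$ is invariant. These elements form a frame on $D(x)$, and the $(u')^{b_k}\alpha_k^{-1}\epsilon_k$ form a frame on $D(y)$. So we have a split chart with
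\[q=(\lambda^a,\lambda^{b_1}\alpha_1,\dots,\lambda^{b_n}\alpha_n).\]
Let $(e,c)$ be one of the vectors of the factorization in Theorem \ref{thm fill}. Write $c_k$ for the $k$-th coordinate of $c$, and put $\chi_k=c_k/e-b_k/a\in\frac1{ae}\bZ$. To prove $e\ge N$ it suffices to find $k$ with $0<|\chi_k|\le1/(aN)$.

In case (N) there is a prime divisor $P$ over $\Delta$ such that
\[\chi_k=\frac{\ord_P(\alpha_k)}{aN\ord_P(\Delta)}\]
for all $k$, and we conclude by the choice of $\Delta$. In case (V) take $k$ with $\val(t)=\pm\val(\alpha_k)$. This is a linear equation satisfied by $\val(q)$, hence by $(e,c)$, and it reads $\chi_k=\pm1/(aN)$.

It remains to show that $\dim\Lambda(q)\le r$ in case (V). By the choice of $t$, this dimension is the rank of $\bZ^n/J$, where $J=\{w:\val(\alpha^w)=0\}$. Restricting $\phi$ and $\psi$ to $u=0$ gives two homomorphisms $A\to V$, which on $A_w$ have the form $g\mapsto\varphi(g)$ and $g\mapsto\alpha^w\varphi(g)$. Choose $\beta_k$ with $\beta_k^2=\alpha_k$. The valuation of $\beta^w\varphi(g)$ is the average of those of $\varphi(g)$ and $\alpha^w\varphi(g)$. So it is nonnegative, and it is positive if $w\notin J$. The reduction of $g\mapsto\beta^w\varphi(g)$ is then a point of $\spec(A)$ fixed by the subtorus with character group $\bZ^n/J$.
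\end{proof}

When the branch is itself a destabilizing $\bP^1$, no new component is needed.

\begin{Lemma}\label{lem slide}
In Proposition \ref{prop zoom}, assume that $C$ is a $\bP^1$-bundle with two markings and that $C\to M$ factors through $B$. After an alteration there is another such model, with a lift defined everywhere, which agrees with the given one over $U$ and restricts to $\psi$ on $\Sigma$.
\end{Lemma}
\begin{proof}
The coarse space of $\cX_N$ is the total space of a line bundle on $B$. Complete it to a $\bP^1$-bundle, which coincides with $C$ away from $\Delta$. The maps on $\cX_N$ and over $B\smallsetminus\Delta$ form a partial lift, and we apply Proposition \ref{prop purity}.
\end{proof}

\section{Proof of semistable reduction}\label{sec proof}
We now prove the two main theorems together. Following the plan of \cite[\S5]{DLI}, we cut the generic fiber at its nodes, extend the pieces, and glue them back.

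\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
For Theorem \ref{thmA} we may extend the valuation to $\overline K$ and work in case (V). Indeed $\rho$ does not change, and an extension descends to a finite subextension because it is of finite presentation. The conditions on its fibers descend with it. For Theorem \ref{thmB} we normalize $B$ and work in case (N). If no open subset is given, we take $U$ as small as needed.

\textbf{Step 1.} We extend the pieces over their smooth loci.

After an alteration, the nodes of the generic fiber and their branches are defined over $K$. The singular locus over the normal scheme $U$ is finite and unramified, so the closure of each such node is a section and a connected component of that locus. Separating these nodes, we obtain $\cC_U$ by gluing twisted curves $\cC_{i,U}$, with smooth generic fibers, along pairs of markings. Each piece has a stable coarse map, or it is a destabilizing $\bP^1$.

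We add an auxiliary untwisted marking to each destabilizing piece, and we apply Propositions \ref{prop dense} and \ref{prop purity} to all the pieces. We obtain stable maps $C_i\to M$, with partial lifts defined on $C_{i,U}\cup C_i^\sm$. For a destabilizing piece, $C_i$ is a stable $3$-pointed curve of genus zero, so $C_i=\bP^1\times B$. We forget the auxiliary marking.

Suppose that two markings $\Sigma$ and $\Sigma'$ are glued over $U$. After an alteration we can choose corresponding sections of $\Sigma_K$ and $\Sigma'_K$, and extend them by Lemma \ref{lem alter}(1), or by the valuative criterion in case (V). Then both gerbes are $\cB\bmu_a\times B$, and the gluing is given by an automorphism of $\bmu_a$. So it extends to an isomorphism $\Sigma\cong\Sigma'$ over $B$. We repeat this whenever we change a model. We call the node \emph{matched} if the isomorphism between the two maps $\Sigma\to\cM$ also extends over $B$.

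\textbf{Step 2.} We match the nodes.

Let $\cD_1,\dots,\cD_k$ be the components, in order, of a maximal chain of the generic fiber; the chain may be a cycle. If its first end is attached to a stable piece, we use Lemma \ref{lem slide} to change the model of $\cD_1$ so that this node is matched. Then, for $i=2,\dots,k$, we change the model of $\cD_i$ so that its node with $\cD_{i-1}$ is matched. At most one node on each maximal chain is left unmatched.

At each remaining unmatched node we apply Proposition \ref{prop zoom} to one of the two branches, with $\psi$ given by the other one. We take $N$ larger than the order of every marking of every piece. Now all the nodes are matched, and each destabilizing piece has been blown up along at most one marking.

\textbf{Step 3.} We fill in the other nodes and glue.

We apply Theorem \ref{thm fill} to the disjoint union of the pieces, with the charts of Proposition \ref{prop zoom}(2). This is the last alteration, and it changes nothing along the markings. We glue the pieces along the matched gerbes, using the pushouts of \cite[Appendix A]{AGV}. We obtain a twisted curve $\cC\to B$ with a representable map to $\cM$, which agrees with the given one over $U$.

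\textbf{Step 4.} We check that this is a twisted map, and we measure its chains.

The components of a geometric fiber which come from the stable models $C_i$ remain stable. Every other component is a destabilizing $\bP^1$ of one of the following kinds.
\begin{itemize}
\item It was inserted by Theorem \ref{thm fill}. Then it is not trivial.
\item It is a fiber of a destabilizing piece, at a point where that piece was not blown up. It is not trivial by Lemma \ref{lem trivial}, since the generic fiber is a twisted map.
\item It is an exceptional curve of Proposition \ref{prop zoom}, or the proper transform of a blown-up fiber of a destabilizing piece. Then one of its two stabilizers has order less than $N$, and the other has order at least $N$. It is not trivial by Lemma \ref{lem trivial}.
\end{itemize}
So we have a twisted map.

A maximal chain of $\cC_b$ which lies over a node of some $C_i$ satisfies the bound of Theorem \ref{thm fill}. If $\cC_K$ is smooth and $\ell=0$, there are no other chains. In general, any other maximal chain consists of at most $\ell$ destabilizing pieces, at most one exceptional curve of Proposition \ref{prop zoom}, and the chain over the new node of that curve. Its length is at most $\ell+\min(r,\rho)$ in case (V), and at most $\ell+\dim\cO_{B,b}$ in case (N).
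\end{proof}

\section{Two examples}\label{sec examples}
We show here that the bounds are attained for $\ell=0$. The target is $\cB\Gm^r$, so a map is a collection of $r$ line bundles. We work in case (V), and we use the following observation.

Let $L$ be a line bundle on a twisted curve over $V$. A power of $L$ descends to the coarse curve $C$, where it is a difference of very ample bundles. Since $V$ is strictly henselian with algebraically closed residue field, general hyperplane sections are unions of sections of $C^\sm$. So a power of $L$ has the form $\cO(\sum n_i[z_i])$, with $z_i\in C^\sm(V)$.

\subsection{Nodal generic fiber}
Let $m=\min(r,\rho)$, and choose $\alpha_1,\dots,\alpha_m\in K^\times$ with $\bQ$-linearly independent valuations. Let $C_K$ be $\bP^1$ with $0$ and $\infty$ identified, marked at $1$. Take $L_k=\cO([\alpha_k]-[1])$ for $k\le m$, and the trivial bundle for $k>m$.

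Consider any twisted map extending this one. Its stabilization is the constant nodal curve; let $d$ be the length of the chain over the node of the closed fiber. Two sections $z,z'$ of $C^\sm$ through the same component of the closed fiber have the same valuation. Indeed no node separates them in the normalization of $C$, so the cross ratio $z/z'$ is a unit. For a component outside the chain this valuation is zero. Hence the valuations of all the sections of $C^\sm$ span a space of dimension at most $d$.

By the observation, a power of $\alpha_k\in\operatorname{Pic}^0(C_K)=K^\times$ is a product $\prod z_i^{n_i}$ of such sections. Therefore $d\ge m=\min(r,\rho)$.

Now let $B=\bA^r$ over a field, with the $\alpha_k$ as coordinates. A monomial valuation of rational rank $r$ at the origin extends to a valuation centered on any given alteration of $B$. So every extension as in Theorem \ref{thmB} has a chain of length at least $\dim B$.

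\subsection{Smooth generic fiber}
Let $K$ be complete and algebraically closed, with $\Gamma\subset\mathbb R$ of rational rank $\rho$, and let $m=\min(r,\rho-1)$. Choose $\varpi,\alpha_1,\dots,\alpha_m$ with positive, linearly independent valuations. Let $C_K$ be the Tate curve $K^\times/\varpi^\bZ$, marked at $1$, with the line bundles $L_k$ defined as above.

In any extension, the closed fiber contains a cycle made of one stable component and $d$ destabilizing ones. The valuation of a section of $C^\sm$, taken in $\Gamma/\bZ\val(\varpi)$, is its position on the skeleton of the Tate curve. So it depends only on the component that the section meets, and it is zero away from those $d$ components. As before, the $\val(\alpha_k)$ lie in the span of $\val(\varpi)$ and of $d$ further elements. Hence $d\ge\min(r,\rho-1)$.

\end{document}
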